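\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Sums and differences of nine fourth powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics Subject Classification} 11P05 (primary), 11D25, 11D85, 14G12 (secondary).}

\begin{abstract}
We show that the affine quartic $x_1^4+\dots+x_7^4-y_1^4-y_2^4=n$ satisfies the integral Hasse principle for every $n\in\Z$. Consequently nine fourth powers suffice in the easier Waring problem for every integer which is not congruent to $8$ modulo $16$.
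\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Additive problems can remain difficult when the summands are allowed to have either sign. The standard example is the easier Waring problem of Wright \cite{W34}, which asks for the least $s=v(k)$ such that every integer $n$ can be written as
\begin{equation}\label{Easier}
n=\pm x_1^k\pm\dots\pm x_s^k,\qquad x_i\in\Z .
\end{equation}
One has $v(2)=3$, and $v(k)$ is not known for any $k\geq 3$. For cubes the answer is $4$ or $5$, and Demjanenko \cite{D66} showed that four cubes suffice unless $n\equiv\pm4$ modulo $9$. For fourth powers Hunter \cite{H41} proved in 1941 that the answer is $9$ or $10$, see also \cite[Ch.~XXI]{HW08} and \cite[Ch.~12]{B02}. His identities use ten terms when $n\equiv 7,8$ or $9$ modulo $16$.

Once the signs are fixed, (\ref{Easier}) defines an affine scheme $\mathcal{U}$ over $\Z$. We say that $\mathcal{U}$ satisfies the integral Hasse principle if
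\[
\mathcal{U}(\mathbb{R})\times\prod_{p\ \text{prime}}\mathcal{U}(\Z_p)\neq\emptyset\quad\Longrightarrow\quad\mathcal{U}(\Z)\neq\emptyset .
\]
The circle method gives results of this kind for sums of twelve fourth powers by work of Vaughan \cite{V89}, and for eleven in most residue classes by work of Kawada and Wooley \cite{KW99}; see \cite{WZ26} for recent work on the underlying mean values. The classes $7$, $8$ and $9$ modulo $16$ are delicate because they force at least seven of the variables to be odd and to carry the same sign. We ask whether nine variables are enough for the Hasse principle in such a situation, and we prove the following.

\begin{theorem}\label{Main}
For every $n\in\Z$ the affine quartic
\begin{equation}\label{Un}
\mathcal{U}_n:\ x_1^4+\dots+x_7^4-y_1^4-y_2^4=n\ \subset\mathbb{A}^9_{\Z}
\end{equation}
satisfies the integral Hasse principle. Explicitly, $\mathcal{U}_n(\Z)\neq\emptyset$ if and only if $n$ is congruent to one of $-2,-1,0,\dots,7$ modulo $16$.
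\end{theorem}

\begin{corollary}\label{Nine}
Every integer $n\not\equiv 8\pmod{16}$, and in particular every odd integer, can be written as $\pm x_1^4\pm\dots\pm x_9^4$ with $x_i\in\Z$.
\end{corollary}

Both statements are unconditional. They fall short of determining $v(4)$: of the three classes in which Hunter needs ten terms we settle two, and the class $8$ modulo $16$ remains open.

We build on Hunter's method of cancelling a sum of fourth powers of linear polynomials against four fourth powers of quadratic ones. For $n\equiv7\pmod{16}$ our identity uses all nine variables, so none is left over to move $n$ into the arithmetic progression that it represents. The new step is to work with a family of identities in which one parameter changes the constant term of the progression but not its modulus. A member of the family which represents a given $n$ is then found using the Hasse--Weil bound and Chebotarev's density theorem.

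Section \ref{Prelim} contains two elementary lemmas. In Section \ref{Seven} we treat the classes $-2,\dots,6$ modulo $16$ using identities with seven terms. In Section \ref{Family} we construct the family of identities with nine terms, and in Section \ref{Local} we study it one prime at a time. Theorem \ref{Main} and Corollary \ref{Nine} are proved in Section \ref{MainThms}.

\section{Preliminaries}\label{Prelim}
\begin{definition}
An integer $n$ is \emph{represented} if $\mathcal{U}_n(\Z)\neq\emptyset$.
\end{definition}

The first lemma, which is checked by expanding, produces a negative multiple of a square from two terms of each sign.

\begin{lemma}\label{Square}
For all $x,u,v\in\Q$ we have
\[
(x+u)^4+(x-u)^4-(x+v)^4-(x-v)^4=-12(v^2-u^2)x^2-2(v^4-u^4).
\]
\end{lemma}

\begin{lemma}\label{Spare}
Let $N=2^aN'$, where $a\geq4$ and $N'$ is a product of distinct primes congruent to $3$ modulo $4$. Let $m$ be an integer which is congruent to $1$ or $2$ modulo $16$, or to $0$ or $16$ modulo $2^a$. Then the congruence $z_1^4+z_2^4\equiv m\pmod N$ has a solution.
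\end{lemma}
\begin{proof}
The fourth powers in $\Z_2^{\times}$ are the elements of $1+16\Z_2$. This gives a solution modulo $2^a$ when $m\equiv1,2\pmod{16}$, and in the other two cases we take $(z_1,z_2)=(0,0)$ or $(2,0)$. If $p\equiv3\pmod4$ then every square in $\F_p$ is a fourth power, and every element of $\F_p$ is a sum of two squares. The lemma follows from the Chinese remainder theorem.
\end{proof}

\section{Identities with seven terms}\label{Seven}
\begin{lemma}\label{SevenIdentity}
Let $r,\lambda,u,v,w\in\Q$ with $u^2+w^2=v^2$ and $w\neq0$. Put $x=(r^2+6\lambda^2)/(2w)$. Then
\begin{multline}\label{SevenEq}
2(r-\lambda)^4+(r+2\lambda)^4+(x+u)^4+(x-u)^4-(x+v)^4-(x-v)^4\\
=24\lambda^3r-90\lambda^4-2(v^4-u^4).
\end{multline}
\end{lemma}
\begin{proof}
We have $2(r-\lambda)^4+(r+2\lambda)^4=3(r^2+6\lambda^2)^2+24\lambda^3r-90\lambda^4$. As $12(v^2-u^2)x^2=3(r^2+6\lambda^2)^2$, the statement follows from Lemma \ref{Square}.
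\end{proof}

We specialise (\ref{SevenEq}) as in Table \ref{Tab}, where $j$ runs over $\Z$. The first two rows are Hunter's identities for $48j+4$ and $48j-14$, up to a shift of $j$. In the last row
\[
(w,\rho)\in\{(1,0),\ (7,1),\ (11,4),\ (83,34)\},
\]
so that $w$ divides $\rho^2+6$.

\begin{table}[ht]
\caption{\label{Tab}Specialisations of (\ref{SevenEq})}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|l|}\hline
$\lambda$ & $(u,w,v)$ & $r$ & Right hand side\\ \hline
$1$ & $(0,1,1)$ & $2j$ & $48j-92$\\ \hline
$1$ & $(\frac32,2,\frac52)$ & $2j$ & $48j-158$\\ \hline
$2$ & $(\frac{15}2,4,\frac{17}2)$ & $4j+2$ & $768j-5168$\\ \hline
$2$ & $(\frac{w^2-1}2,w,\frac{w^2+1}2)$ & $2(wj+\rho)$ & $384wj+384\rho-1440-w^2(w^4+1)$\\ \hline
\end{tabular}
\end{table}

\begin{proposition}\label{EasyClasses}
Every integer congruent to one of $-2,-1,\dots,6$ modulo $16$ is represented.
\end{proposition}
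\begin{proof}
In the first and last rows of Table \ref{Tab} the numbers $x,u,v$ are integers, and in the other two rows they all lie in $\frac12+\Z$. Hence each row gives a progression $Nj+M$, every member of which is a sum of five integral fourth powers minus two integral fourth powers. Adding $z_1^4+z_2^4$, we see that $n$ is represented whenever $m=n-M$ satisfies the hypothesis of Lemma \ref{Spare} for this $N$.

In the first three rows $M\equiv4,2,0\pmod{16}$ respectively. So the first row covers $n\equiv4,5,6$, the second covers $n\equiv2,3$ and the third covers $n\equiv1$ modulo $16$.

In the last row $N=2^7\cdot3w$, and for $w=1,7,11,83$ we have $M\equiv94,30,62,126\pmod{128}$ respectively. Any one of these covers $n\equiv-1,0\pmod{16}$. Finally, these four residues and their translates by $16$ are the eight classes modulo $128$ which are congruent to $-2$ modulo $16$. This covers $n\equiv-2\pmod{16}$.
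\end{proof}

\section{A family of identities with nine terms}\label{Family}
\begin{notation}\label{Not}
Let $c\in\{7,13\}$ and define $K$ by $12K=2^4+1+c^4+2\cdot15^4$. Thus
\[
K=8639=53\cdot163\ \text{ if } c=7,\qquad K=10819=31\cdot349\ \text{ if } c=13 .
\]
In both cases $K\equiv3\pmod4$. Modulo $3$ we have $K\equiv2$ if $c=7$ and $K\equiv1$ if $c=13$. Put $u=(K-1)/2$ and $v=(K+1)/2$. Then $u$ is odd, $v$ is even, and
\[
v^2-u^2=K,\qquad 2(v^4-u^4)=K(K^2+1).
\]
For variables $s,w,d$ let $b=8s+c^3w$ and
\begin{gather*}
B=4s^2+b^2+c^2w^2,\qquad C=2s^3-b^3+cw^3,\qquad R=s^4+b^4+w^4,\\
h=\frac{B+450d^2}{4K},\qquad \Phi(s,w,d)=R+2d^4-12Kh^2 .
\end{gather*}
Note that $B$, $C$ and $R$ are binary forms in $s,w$ which do not involve $d$.
\end{notation}

\subsection{The identity}
\begin{lemma}\label{NineIdentity}
With $x=t^2+h$ we have
\begin{multline}\label{NineEq}
(2t+s)^4+(t-b)^4+(ct+w)^4+(15t+d)^4+(15t-d)^4\\
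+(x+u)^4+(x-u)^4-(x+v)^4-(x-v)^4=4Ct+\Phi-K(K^2+1).
\end{multline}
\end{lemma}
\begin{proof}
The coefficient of $t^3$ in the sum of the first five terms is $4(8s-b+c^3w)=0$. So this sum equals
\[
12Kt^4+6(B+450d^2)t^2+4Ct+R+2d^4=12Kx^2+4Ct+\Phi .
\]
By Lemma \ref{Square} the last four terms add up to $-12Kx^2-K(K^2+1)$.
\end{proof}

\begin{corollary}\label{Criterion}
Let $n\in\Z$ and $m=n+K(K^2+1)$. Suppose that there are integers $s,w,d$ such that $h\in\Z$, $C\neq0$ and $\Phi\equiv m\pmod{4C}$. Then $n$ is represented.
\end{corollary}
\begin{proof}
Take $t=(m-\Phi)/(4C)$ in (\ref{NineEq}).
\end{proof}

\subsection{The constant term}
We will first choose $s,w$ and then multiply both by a prime $\lambda$. This multiplies $C$ by $\lambda^3$. With $\kappa=3/(4K)$, the constant term becomes the binary quartic form
\begin{equation}\label{Quartic}
\Phi(\lambda s,\lambda w,d)=\nu\lambda^4-900\kappa B\lambda^2d^2+\mu d^4
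\end{equation}
in $\lambda$ and $d$, where
\[
\nu=R-\kappa B^2,\qquad \mu=2-450^2\kappa=2-\frac{151875}{K}<0 .
\]
As a quadratic form in $\lambda^2$ and $d^2$, (\ref{Quartic}) has discriminant $4\delta$, where
\[
\delta=450^2\kappa^2B^2-\mu\nu=2\kappa B^2-\mu R .
\]
The binary forms $4K\nu$ and $4K\delta$ in $s,w$ have integer coefficients.

\begin{lemma}\label{Coprime}
The resultants $\operatorname{Res}(C,4K\nu)$ and $\operatorname{Res}(C,4K\delta)$ are non-zero.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{Cexp}
C=-510s^3-192c^3s^2w-24c^6sw^2+(c-c^9)w^3 ,
\end{equation}
which is irreducible over $\Q$ by Eisenstein's criterion at the prime $c$. It is therefore enough to show that $C$ divides neither $\delta$ nor $\nu$. The form $\delta$ is positive definite, whereas $C$ has a non-trivial real zero. If $C$ divided $4K\nu$ over $\Q$, then by Gauss's lemma it would do so modulo $c$. But modulo $c$ we have $C\equiv-510s^3$, while the coefficient of $w^4$ in $4K\nu$ is congruent to $4K\not\equiv0$.
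\end{proof}

\section{Local conditions}\label{Local}
Throughout Section \ref{Local} we fix an integer $n\equiv7\pmod8$. We take $c=13$ if $n\equiv2\pmod3$ and $c=7$ otherwise, and we put $m=n+K(K^2+1)$. As $m$ is odd, it is non-zero.

\subsection{The primes $2$ and $3$}
\begin{lemma}\label{AtTwo}
If $s,w,d$ are odd integers, then $h\in2\Z_2$, $C\equiv2\pmod4$ and $\Phi\equiv m\pmod{8\Z_2}$.
\end{lemma}
\begin{proof}
As $b$ is odd, $B+450d^2\equiv4+1+1+2\equiv0\pmod8$, so $h\in2\Z_2$. Also $b^3\equiv c^9w^3\equiv cw^3\pmod8$, so $C\equiv2s^3\equiv2\pmod4$. Now put $t=0$ in (\ref{NineEq}). Then $x\in2\Z_2$, so the seven terms with a plus sign are fourth powers of $2$-adic units and the other two terms are divisible by $16$. Hence $\Phi-K(K^2+1)\equiv7\equiv n\pmod{8\Z_2}$.
\end{proof}

\begin{lemma}\label{AtThree}
There is $d_3\in\{0,1\}$ with the following property. If $s,w,d$ are integers with $9\mid s$, $3\nmid w$ and $d\equiv d_3\pmod3$, then $C$ is divisible by $3$ but not by $9$, and $\Phi\equiv m\pmod{3\Z_3}$.
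\end{lemma}
\begin{proof}
As $c^3\equiv1\pmod9$ we have $C\equiv(c-1)w^3\pmod9$, and $c-1$ is $6$ or $12$. This proves the first claim. Since $h\in\Z_3$ we have $\Phi\equiv R+2d^4\equiv2+2d^4$ modulo $3$, and $m\equiv n+2K$. So we need $n\equiv K+2+2d^4\pmod3$. For $d=0,1$ the right hand side takes the values $1,0$ if $c=7$ and $0,2$ if $c=13$. By the choice of $c$, one of these is $n$.
\end{proof}

\subsection{Primes which will not divide the modulus}
\begin{lemma}\label{Avoid}
Let $p\geq5$ be a prime. Then there exist $s_p,w_p,d_p\in\F_p$ such that $C(s_p,w_p)\neq0$ and such that, if $p\mid K$, also $B(s_p,w_p)+450d_p^2=0$.
\end{lemma}
\begin{proof}
The first two coefficients in (\ref{Cexp}) have greatest common divisor $6$. So $C$ is non-zero modulo $p$ and has at most three zeros in $\mathbb{P}^1(\F_p)$. This proves the lemma if $p\nmid K$.

Suppose that $p\mid K$, so that $p\geq31$. The quadratic form $B=68s^2+16c^3sw+(c^6+c^2)w^2$ has determinant $4c^2(c^4+17)$, and $c^4+17=12K-2\cdot15^4$ is prime to $p$. Hence $B+450d^2=0$ is a smooth conic in $\mathbb{P}^2_{\F_p}$ and has $p+1$ rational points. None of them has $s=w=0$, and at most six of them satisfy $C=0$.
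\end{proof}

\subsection{Primes which may divide the modulus}
\begin{notation}
Denote by $T$ the set of primes which are less than $53$ or which divide one of the integers
\[
K,\qquad m,\qquad K\mu,\qquad \operatorname{Res}(C,4K\nu),\qquad \operatorname{Res}(C,4K\delta).
\]
By Lemma \ref{Coprime} the set $T$ is finite.
\end{notation}

\begin{lemma}\label{Weil}
Let $s,w$ be coprime integers and let $p\notin T$ be a prime dividing $C(s,w)$. Then there exist $\lambda_p\in\Z_p^{\times}$ and $d_p\in\Z_p$ with $\Phi(\lambda_ps,\lambda_pw,d_p)=m$.
\end{lemma}
\begin{proof}
As $p$ divides $C(s,w)$ but neither of the two resultants, $\nu(s,w)$ and $\delta(s,w)$ are $p$-adic units. So are $\mu$ and $m$. Hence the binary quartic form (\ref{Quartic}) has four distinct roots over $\overline{\F}_p$, and
\[
\Phi(\lambda s,\lambda w,d)=mz^4
\]
defines a smooth plane quartic over $\F_p$ in the coordinates $[\lambda:d:z]$. It has genus $3$, so by the Hasse--Weil bound it has at least $p+1-6\sqrt p$ rational points. At most eight of these satisfy $\lambda z=0$, and $p-7>6\sqrt p$ because $p\geq53$. Thus there is a point with $z=1$ and $\lambda\neq0$. It lifts to $\Z_p$ by Hensel's lemma.
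\end{proof}

\section{Main theorems}\label{MainThms}
\begin{theorem}\label{SevenModEight}
Every integer $n\equiv7\pmod8$ is represented.
\end{theorem}
\begin{proof}
We keep the notation of Section \ref{Local} and choose $(s,w)$, $\lambda$ and $d$ in this order.

\emph{Choice of $s$ and $w$.} We choose coprime odd integers $s,w$ with $9\mid s$, $3\nmid w$ and
\[
(s,w)\equiv(s_p,w_p)\pmod p\qquad\text{for all }p\in T\text{ with }p\geq5,
\]
where $s_p,w_p$ are given by Lemma \ref{Avoid}. To do so, first choose $w$, and then choose $s$ subject to the additional condition that $s\equiv1$ modulo every prime outside $T$ which divides $w$. By Lemmas \ref{AtTwo}, \ref{AtThree} and \ref{Avoid} we have
\[
|C(s,w)|=6C_1,
\]
where $C_1$ is a positive integer with no prime factor in $T$. By Lemma \ref{Weil} and the Chinese remainder theorem there are integers $\lambda_0,d_0$ with $\gcd(\lambda_0,C_1)=1$ and
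\begin{equation}\label{ModC}
\Phi(\lambda_0s,\lambda_0w,d_0)\equiv m\pmod{C_1}.
\end{equation}
This congruence is taken in $\Z[1/2K]$, and it depends only on the classes of $\lambda_0$ and $d_0$ modulo $C_1$.

\emph{Choice of $\lambda$.} Let $L$ be the splitting field of $X^4-m/\mu$ over $\Q$. It is unramified outside $T$, whereas the cyclotomic field $\Q(\zeta_{C_1})$ is unramified at every prime of $T$. So these two Galois extensions intersect in $\Q$. By Chebotarev's density theorem there is a prime $\lambda\notin T$ which splits completely in $L$ and satisfies $\lambda\equiv\lambda_0\pmod{C_1}$. In particular $\lambda\nmid C_1$.

By (\ref{Quartic}) the polynomial $\Phi(\lambda s,\lambda w,d)-m$ in $d$ reduces to $\mu d^4-m$ modulo $\lambda$. As $\lambda$ splits completely in $L$ and $\lambda\notin T$, this reduction has a simple root. By Hensel's lemma there is an integer $d_\lambda$ with
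\begin{equation}\label{ModLambda}
\Phi(\lambda s,\lambda w,d_\lambda)\equiv m\pmod{\lambda^3}.
\end{equation}

\emph{Choice of $d$.} The numbers $2$, $3$, $K$, $C_1$ and $\lambda^3$ are pairwise coprime. So there is an odd integer $d$ with
\begin{gather*}
d\equiv d_3\pmod3,\qquad d\equiv\lambda d_p\pmod p\ \text{ for each prime }p\mid K,\\
d\equiv d_0\pmod{C_1},\qquad d\equiv d_\lambda\pmod{\lambda^3},
\end{gather*}
where $d_3$ and $d_p$ come from Lemmas \ref{AtThree} and \ref{Avoid}.

We claim that the triple $(\lambda s,\lambda w,d)$ satisfies the hypotheses of Corollary \ref{Criterion}. The integer $B(\lambda s,\lambda w)+450d^2$ is divisible by $8$ by Lemma \ref{AtTwo}. For $p\mid K$ it is congruent to $\lambda^2\bigl(B(s_p,w_p)+450d_p^2\bigr)=0$ modulo $p$. As $K$ is squarefree, $h$ is an integer, and hence so is $\Phi$. Moreover
\[
|4C(\lambda s,\lambda w)|=8\cdot3\cdot C_1\cdot\lambda^3 .
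\]
The congruence $\Phi(\lambda s,\lambda w,d)\equiv m$ holds modulo $8$ by Lemma \ref{AtTwo}, modulo $3$ by Lemma \ref{AtThree}, modulo $C_1$ by (\ref{ModC}) and modulo $\lambda^3$ by (\ref{ModLambda}). This proves the claim, so $n$ is represented.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Main}}]
A fourth power in $\Z_2$ is congruent to $0$ or $1$ modulo $16$. So if $\mathcal{U}_n(\Z_2)\neq\emptyset$, then $n$ is congruent to one of $-2,-1,\dots,7$ modulo $16$. For every such $n$ we have $\mathcal{U}_n(\Z)\neq\emptyset$ by Proposition \ref{EasyClasses} and Theorem \ref{SevenModEight}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{Nine}}]
If $n\not\equiv8\pmod{16}$, then $n$ or $-n$ is congruent to one of $0,\dots,7$ modulo $16$. Apply Theorem \ref{Main} to that integer.
\end{proof}

\begin{corollary}
Let $e\geq7$ and $f\geq2$. Then for every $n\in\Z$ the equation
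\[
x_1^4+\dots+x_e^4-y_1^4-\dots-y_f^4=n
\]
satisfies the integral Hasse principle.
\end{corollary}
\begin{proof}
If there is a solution in $\Z_2$, then $n$ is congruent modulo $16$ to an integer in $[-f,e]$. By giving the variables $x_8,\dots,x_e$ and $y_3,\dots,y_f$ suitable values in $\{0,1\}$, we reduce to (\ref{Un}) with a right hand side congruent to one of $-2,\dots,7$. Theorem \ref{Main} then applies.
\end{proof}

\begin{remark}
By Corollary \ref{Nine} and Hunter's lower bound, $v(4)=9$ if and only if nine terms suffice for every $n\equiv8\pmod{16}$. In a representation of such an $n$ with nine terms, at least eight of the terms have the same sign. Lemma \ref{Square} needs two terms of each sign, so the identities of this paper do not reach this class.
\end{remark}

\end{document}
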